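\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\isv}[1]{\|#1\|_{\mathcal I}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\calM}{\mathcal M}
\newcommand{\tM}{\widetilde M}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Ideal simplicial volume via the area of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frigerio and Moraschini proved that a compact hyperbolic $3$-manifold with
connected geodesic boundary of Euler characteristic $2-2g$ has ideal simplicial
volume at least $g$, with equality exactly when it has an ideal triangulation
with $g$ tetrahedra. We give a short, self-contained proof in which no hyperbolic
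volume is computed or estimated. The argument also covers disconnected boundary.
We then give short proofs of their comparison theorems between the ideal and the
classical simplicial volume.
\end{abstract}

\maketitle

\section*{Introduction}

The ideal simplicial volume $\isv M$ of a compact manifold with boundary was
introduced by Frigerio and Moraschini \cite{FM}. It is a version of Gromov's
simplicial volume $\|M\|$ \cite{Gro} in which the simplices of a fundamental
cycle may have ideal vertices. The main theorem of \cite{FM} computes it for an
infinite family of hyperbolic $3$-manifolds. This paper gives an elementary proof
of that theorem.

\subsection*{Hyperbolic manifolds with geodesic boundary}
For $g\ge2$, we write $M\in\calM_g$ if $M$ is a compact $3$-manifold with
$\chi(M)=1-g$ which has an ideal triangulation with $g$ tetrahedra.

\begin{thmintro}\label{main}
Let $M$ be a compact connected hyperbolic $3$-manifold with non-empty geodesic
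boundary, orientable or not, and let $\chi(\partial M)=2-2g$. Then
$$\isv M\ge g\ ,$$
and equality holds if and only if $M\in\calM_g$.
\end{thmintro}

For connected boundary this is \cite[Theorem 9]{FM}. Every $\calM_g$ is non-empty
and consists of such hyperbolic manifolds \cite{FMP,Miy}. Since we allow
disconnected boundary, the theorem also contains \cite[Corollary 10]{FM}: the
least possible value is $2$, and it is attained exactly on $\calM_2$.

The proof in \cite{FM} evaluates a volume cocycle on Kojima's canonical
decomposition, and then applies two substantial theorems. One is Miyamoto's sharp
lower bound for the volume of $M$ \cite{Miy}. The other says that, for small
$\ell$, the regular truncated tetrahedron has the largest volume among those with
edges of length at least $\ell$ \cite{FM2}. Its proof involves the Schl\"afli
formula, the concavity of volume, and numerical values of a dilogarithm formula.

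We use none of these results. Instead of the volume of a truncated tetrahedron we
measure the area of its four truncation triangles. This equals $4\pi-2\Theta$,
where $\Theta$ is the sum of the six dihedral angles. The resulting cocycle takes
the value $\area(\partial M)=4\pi(g-1)$ on the fundamental class. A trigonometric
lemma and a disc packing argument in $\partial M$ show that $\Theta\ge2\pi/g$ for
all the tetrahedra involved. Hence
$$\isv M\ \ge\ \frac{4\pi(g-1)}{4\pi-4\pi/g}\ =\ g\ .$$

Bounding an $\ell^1$-norm by means of a bounded cocycle is the method of Gromov
and Thurston, and is also the method of \cite{FM}. Two of our intermediate
statements are essentially known. The angle sum inequality behind
Proposition~\ref{angles} appears in \cite{FM2}, as a corollary of the volume
theorem above and of a bound for the ratio of volume to area \cite{Miy,Prz}. The
idea of shortening edges and reducing to a trigonometric inequality also comes
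from \cite{FM2}; we apply it directly to $\Theta$. (Related monotonicity results,
for tetrahedra with at most two distinct edge lengths, are in \cite{Uem}.) The
bound on return paths in Proposition~\ref{packing}, and the idea of proving it by
packing discs in $\partial M$, are due to Kojima and Miyamoto \cite{KM},
\cite[Lemma 5.3]{Miy}. The area comparison in its proof is classical, see
\cite{FT,Bor}. We prove both propositions in full. The new ingredients are the
area cocycle and the direct proof of the angle inequality.

\subsection*{Comparison with the classical simplicial volume}
Our treatment of ideal cycles also shortens the proofs of
\cite[Theorems 3 and 4]{FM}, and gives an explicit constant in the former.

\begin{thmintro}\label{compare}
Let $M$ be a compact $n$-manifold, $n\ge2$. Then
$$\isv M\le\|M\|\le\big((n+1)!\big)^2\,\isv M\ .$$
If all the components of $\partial M$ have amenable fundamental group, then
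$\isv M=\|M\|$.
\end{thmintro}

For the last assertion we quote the same theorem on bounded cohomology as
\cite{FM} does. Everything else in the paper uses only textbook singular homology
and hyperbolic geometry. From \cite{FM} we take only the definition of $\isv M$.

\subsection*{Plan of the paper}
Section~\ref{sec:ideal} recalls the definition and explains how cocycles bound
$\isv M$ from below. Section~\ref{sec:tet} estimates the angle sum of a truncated
tetrahedron. Theorem~\ref{main} is proved in Section~\ref{sec:hyp}.
Theorem~\ref{compare} is proved in Section~\ref{sec:compare}, which depends only
on Section~\ref{sec:ideal}.

\section{Ideal simplicial volume}\label{sec:ideal}

\subsection{Ideal fundamental cycles}
All chains have real coefficients. Let $M$ be a compact connected oriented
$n$-manifold. Let $X$ be obtained from $M$ by collapsing each boundary component
to a point, and let $B\subseteq X$ be the finite set of these points.

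\begin{defn}[\cite{FM}]
A singular simplex $\sigma\colon\Delta^k\to X$ is \emph{admissible} if
$\sigma^{-1}(B)$ is a union of faces of $\Delta^k$. An \emph{ideal fundamental
cycle} is a linear combination of admissible $n$-simplices which is a cycle
relative to $B$ and represents the image of $[M,\partial M]$ in $H_n(X,B)$. The
\emph{ideal simplicial volume} $\isv M$ is the infimum of the $\ell^1$-norms of
these cycles.
\end{defn}

For non-orientable $M$, both $\isv M$ and $\|M\|$ are defined as half the value on
the orientation double cover.

Fix an open collar $C=\partial M\times[0,1)$ contained in a larger collar, and let
$N$ be its image in $X$. Homotopy invariance and excision give
$$H_n(X,B)\cong H_n(X,N)\cong H_n(X\setminus B,N\setminus B)\cong H_n(M,C)
\cong H_n(M,\partial M)\ .$$
We will use this in the following form.
\begin{itemize}
\item[$(*)$] If $Z+W$ represents the fundamental class in $H_n(X,B)$, with $Z$
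supported in $X\setminus B$ and $W$ supported in $N$, then $Z$ represents the
fundamental class in $H_n(M,C)$.
\end{itemize}

\subsection{Lower bounds from cocycles}
Let $\tM$ be the universal covering of $M$, let $\Gamma$ be its deck group, and
let $\tC$ be the preimage of $C$. A \emph{labelling} is an equivariant map
$\lambda$ from $\tM$ to a $\Gamma$-set $\Lambda$ which is constant on each
component of $\tC$. No continuity is required. A $\Gamma$-invariant function
$\omega\colon\Lambda^{n+1}\to\R$ defines a singular cochain $\lambda^*\omega$ on
$M$: lift a simplex to $\tM$ and evaluate $\omega$ on the labels of its vertices.
We call $\omega$ a \emph{relative cocycle} if
$$\sum_i(-1)^i\omega(a_0,\dots,\widehat{a_i},\dots,a_{n+1})=0$$
identically, and $\omega(a,\dots,a)=0$ for all $a\in\lambda(\tC)$. In this case
$\lambda^*\omega$ is a cocycle of the pair $(M,C)$.

\begin{lemma}\label{label}
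If $\omega$ is a bounded relative cocycle, then
$$\langle\lambda^*\omega,[M,\partial M]\rangle\le\|\omega\|_\infty\cdot\isv M\ .$$
\end{lemma}

\begin{proof}
We first extend $\lambda^*\omega$ to admissible simplices. Let
$\sigma\colon\Delta^k\to X$ be admissible, with $K=\sigma^{-1}(B)\ne\Delta^k$. The
complement of a face is convex, so $\Delta^k\setminus K$ is convex, and the
restriction of $\sigma$ to it has a lift $\widetilde\sigma$ to $\tM$. Give each
vertex $e\notin K$ the label $\lambda(\widetilde\sigma(e))$. A face $F\subseteq K$
has a convex neighbourhood $U$ with $\sigma(U)\subseteq N$. Since $U\setminus K$
is non-empty and convex, $\widetilde\sigma$ maps it into one component of $\tC$.
Give the label of this component to all the vertices of $F$.

These labels are well defined up to the action of $\Gamma$, and are compatible
with restriction to faces not contained in $K$. For $k=n$, let
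$\overline\omega(\sigma)$ be the value of $\omega$ on them, and set
$\overline\omega=0$ on simplices in $B$. Then $\overline\omega$ vanishes on the
boundaries of admissible $(n+1)$-simplices and on admissible $n$-simplices in $N$.
On simplices in $X\setminus B$ it equals $\lambda^*\omega$.

Now let $z$ be an ideal fundamental cycle. A sufficiently fine iterated
barycentric subdivision of $z$ has the form $Z+W$ described in $(*)$. The
subdivision operator and its standard chain homotopy to the identity send a
simplex $\sigma$ to combinations of simplices $\sigma\circ a$, with $a$ affine.
These are admissible if $\sigma$ is, because the preimage of a face under an
affine map of simplices is a face or is empty. Therefore
$$\overline\omega(z)=\overline\omega(Z+W)=\lambda^*\omega(Z)
=\langle\lambda^*\omega,[M,\partial M]\rangle\ .$$
The left-hand side is at most $\|\omega\|_\infty\|z\|_1$.
\end{proof}

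\section{The angle sum of a truncated tetrahedron}\label{sec:tet}

\subsection{Gram matrices}
We recall the standard description of truncated tetrahedra (see
e.g.~\cite{Ush}). Take four planes $P_0,\dots,P_3$ in $\Hyp^3$, at positive
distances $\ell_{ij}$ from each other, each having the other three on one side.
Their outward unit normals $v_i\in\R^{3,1}$ have Gram matrix $G$, with $G_{ii}=1$
and $G_{ij}=-\cosh\ell_{ij}$. The projection of $v_j$ to $v_i^\perp$ represents
the \emph{foot} of $P_j$ in $P_i$, that is, the endpoint in $P_i$ of the common
perpendicular. So if the $v_i$ are linearly dependent, the three feet in each
plane are collinear.

If the $v_i$ are independent, the convex hull of the six common perpendiculars is
a \emph{truncated tetrahedron}. We call these six segments its \emph{edges}. Its
faces are four right-angled hexagons and four \emph{truncation triangles}, one in
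each $P_i$. The matrices $G$ which occur are precisely those with unit diagonal,
off-diagonal entries less than $-1$ and negative determinant. In particular, the
possible $6$-tuples of lengths form an open set.

Let $\theta_{ij}$ be the dihedral angle at the edge joining $P_i$ to $P_j$, and
put $\Theta=\sum_{i<j}\theta_{ij}$. The triangle in $P_i$ has angles
$\theta_{ij}$, $j\neq i$. Hence the four triangles have total area $4\pi-2\Theta$.

The basis dual to the $v_i$ consists of normals to the hexagons, and has Gram
matrix $H=G^{-1}$. Normalizing it, we get the matrix
$$A_{kl}=\frac{H_{kl}}{\sqrt{H_{kk}H_{ll}}}\ ,\qquad\text{with}\quad
A_{kl}=-\cos\theta_{ij}\quad\text{for }\{i,j,k,l\}=\{0,1,2,3\}\ .$$
In turn, $G$ is the normalization of $A^{-1}$. Let $-d_i$ be the principal minor
of $A$ omitting the index $i$, so that $(A^{-1})_{ii}=-d_i/\det A$. Jacobi's
identity for the $2\times2$ minors of $A^{-1}$ gives
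\begin{equation}\label{sinh}
\sinh^2\ell_{ij}=\frac{-\det A\cdot\sin^2\theta_{ij}}{d_id_j}\ .
\end{equation}
If $\alpha,\beta,\gamma$ are the angles of the triangle in $P_i$, then
$$d_i=(\cos\alpha+\cos(\beta+\gamma))(\cos\alpha+\cos(\beta-\gamma))\ .$$
This expression is positive whenever $\alpha,\beta,\gamma\ge0$ and
$\alpha+\beta+\gamma<\pi$.

Finally, the regular tetrahedron with edges of length $\ell$ has dihedral angles
$\theta(\ell)$, where $\cos\theta(\ell)=\cosh\ell/(2\cosh\ell-1)$. The function
$\theta$ increases strictly from $0$ to $\pi/3$.

\subsection{Minimizing the angle sum}

\begin{lemma}\label{monotone}
At a truncated tetrahedron with $\Theta\le\pi$, the derivative of $\Theta$ with
respect to each edge length is positive.
\end{lemma}

\begin{proof}
Let a prime denote the derivative with respect to $\cosh\ell_{01}$. From
$H'=-HG'H$ we get $H'_{kl}=H_{k0}H_{l1}+H_{k1}H_{l0}$. Hence, with
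$\kappa=\sqrt{H_{00}H_{11}}$,
$$A'_{kl}/\kappa=A_{k0}A_{l1}+A_{k1}A_{l0}-A_{kl}(A_{k0}A_{k1}+A_{l0}A_{l1})\ .$$
Let $\tau,p,q,r,s,t$ be the dihedral angles whose cosines are $-A_{01}$,
$-A_{02}$, $-A_{12}$, $-A_{03}$, $-A_{13}$, $-A_{23}$ respectively. The formula
above gives
\begin{gather*}
\tau'=\kappa\sin\tau\ ,\qquad p'+q'=-\kappa\sin(p+q)\ ,\qquad
r'+s'=-\kappa\sin(r+s)\ ,\\
t'\sin t=\kappa\big(\cos p\cos s+\cos q\cos r
+\cos t\,(\cos p\cos q+\cos r\cos s)\big)\ .
\end{gather*}
Since $t+p+q\le\pi-r-s$, we have
\begin{align*}
\cos t\cos p\cos q-\sin t\sin(p+q)&=\cos(t+p+q)+\cos t\sin p\sin q\\
&\ge-\cos(r+s)+\cos t\sin p\sin q\ ,
\end{align*}
and the same holds with $(p,q)$ and $(r,s)$ exchanged. Adding up and dropping the
positive term $\sin t\sin\tau$, we obtain
$$\frac{\sin t}{\kappa}\,\Theta'>(\cos r-\cos p)(\cos q-\cos s)
+(1+\cos t)(\sin p\sin q+\sin r\sin s)\ .$$
The first product is at least $-(1-\cos p)(1-\cos q)-(1-\cos r)(1-\cos s)$. By
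symmetry it is thus enough to show that
$(1-\cos p)(1-\cos q)\le(1+\cos t)\sin p\sin q$, that is,
$\tan\frac p2\tan\frac q2\le1+\cos t$. This follows from $p+q\le\pi-t$:
$$1-\tan\tfrac p2\tan\tfrac q2=\frac{\cos\frac{p+q}2}{\cos\frac p2\cos\frac q2}
\ge\cos\tfrac{p+q}2\ge\cos(p+q)\ge-\cos t\ .\qedhere$$
\end{proof}

For $\ell>0$, let $\mu(\ell)$ be the infimum of $\Theta$ over the truncated
tetrahedra whose edges all have length at least $\ell$.

\begin{prop}\label{angles}
If $\mu(\ell)\le\pi$, then $\mu(\ell)=6\theta(\ell)$.
\end{prop}

\begin{proof}
Take a minimizing sequence along which the six angles converge. Suppose that the
angle sum of the triangle in $P_0$ tends to $\pi$. Then
$\theta_{12},\theta_{13},\theta_{23}\to0$, so the angle sums of the other three
triangles tend to the limits of $\theta_{01},\theta_{02},\theta_{03}$. Two of
these limits, say the first two, are less than $\pi$. Then $d_1$ and $d_2$ have
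positive limits, and \eqref{sinh} gives $\ell_{12}\to0$, a contradiction.

Thus all four angle sums have limits less than $\pi$, and every $d_i$ has a
positive limit. By \eqref{sinh} again, $\det A$ does not tend to $0$. So $G$
converges to an invertible matrix, which is the Gram matrix of a truncated
tetrahedron realizing $\mu(\ell)$. If one of its edges were longer than $\ell$, by
Lemma~\ref{monotone} we could decrease $\Theta$ by shortening that edge slightly.
So it is regular, with edges of length $\ell$.
\end{proof}

\section{Hyperbolic manifolds with geodesic boundary}\label{sec:hyp}

Let $M$ and $g$ be as in Theorem~\ref{main}. Since $\chi(\partial M)=2\chi(M)<0$,
the number $g$ is an integer, $g\ge2$, and $\area(\partial M)=4\pi(g-1)$. We
regard $\tM$ as a convex subset of $\Hyp^3$ bounded by planes. A \emph{return
path} is the projection to $M$ of the common perpendicular of two boundary planes.
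Let $\ell(M)>0$ be the length of a shortest one.

\subsection{The area cocycle}

\begin{prop}\label{areabound}
We have $\area(\partial M)\le\big(4\pi-2\mu(\ell(M))\big)\cdot\isv M$.
\end{prop}

\begin{proof}
Passing to the orientation double cover doubles both sides, so we may assume that
$M$ is oriented. Let $\Lambda$ be the set of boundary planes of $\tM$, with the
boundary orientation. Since $\Gamma$ acts freely on $\tM$, there is a labelling
$\lambda\colon\tM\to\Lambda$ which takes the value $P$ on the collar of each plane
$P$.

For distinct $P_0,\dots,P_3\in\Lambda$, let $a_i$ be the signed area of the
triangle in $P_i$ whose vertices are the feet of the other three planes, in their
given order. Set
$$\omega(P_0,\dots,P_3)=-a_0+a_1-a_2+a_3\ ,$$
and let $\omega$ vanish on quadruples with a repetition. If
$\omega(P_0,\dots,P_3)\ne0$, then the four triangles are the truncation triangles
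of a tetrahedron with edges of length at least $\ell(M)$. Hence
$\|\omega\|_\infty\le4\pi-2\mu(\ell(M))$.

We now find a primitive of $\lambda^*\omega$. For $P\in\Lambda$ and $x\in\tM$, let
$f_P(x)\in P$ be the nearest point to $x$ if $\lambda(x)=P$, and the foot of
$\lambda(x)$ otherwise. Let $\alpha_P(x_0,x_1,x_2)$ be the signed area of the
triangle with vertices $f_P(x_0),f_P(x_1),f_P(x_2)$. Signed area is a cocycle, so
$\delta\alpha_P=0$. Define a $\Gamma$-invariant function
$$\eta(x_0,x_1,x_2)=\sum_{P\in\{\lambda(x_0),\lambda(x_1),\lambda(x_2)\}}
\alpha_P(x_0,x_1,x_2)\ ,$$
in which each plane is counted once.

Consider the contribution of a plane $P$ to $\delta\eta(x_0,\dots,x_3)$. If $P$
labels at least two of the four points, then it appears in all four triples, and
contributes $\delta\alpha_P=0$. If it labels only $x_i$, then exactly one term of
$\delta\alpha_P$ is missing, so it contributes
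$(-1)^{i+1}\alpha_P(x_0,\dots,\widehat{x_i},\dots,x_3)$. This is $(-1)^{i+1}a_i$
if the four labels are distinct, and $0$ otherwise. Therefore
$\delta\eta=\lambda^*\omega$.

As $\lambda$ is onto, it follows that $\omega$ is a relative cocycle. On triples
of points of a boundary plane, $\eta$ is the usual signed area cocycle. Hence
$$\langle\lambda^*\omega,[M,\partial M]\rangle=\langle\eta,[\partial M]\rangle
=\area(\partial M)\ ,$$
and Lemma~\ref{label} concludes the proof.
\end{proof}

\subsection{Short return paths}
Define $\ell_g$ by $\theta(\ell_g)=\pi/(3g)$.

\begin{prop}\label{packing}
If $\ell(M)\le\ell_g$, then $\ell(M)=\ell_g$ and $M\in\calM_g$.
\end{prop}

\begin{proof}
The truncation triangles of the regular tetrahedron with edge length $\ell_g$ are
equilateral, with angles $\pi/(3g)$. Let $2R$ be their side length. They tile
$\Hyp^2$, and the dual tiling consists of copies of a regular $6g$-gon $Q$ with
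inradius $R$ and angles $2\pi/3$. Thus
$\area(Q)=2\pi(g-1)=\frac12\area(\partial M)$.

Let $Y\subseteq\partial M$ be the set of endpoints of the shortest return paths.
A return path is determined by its initial point and cannot be its own reverse, so
$m=|Y|\ge2$. Two lifts of points of $Y$ in a boundary plane $P$ are the feet of
planes $P',P''$ at distance $\ell(M)$ from $P$. Put $c=\cosh\ell(M)$ and
$c_g=\cosh\ell_g$. By the cosine law for right-angled hexagons, the distance $x$
between these feet satisfies
\begin{equation}\label{hex}
\cosh x=\frac{\cosh d(P',P'')+c^2}{c^2-1}\ge\frac c{c-1}\ge\frac{c_g}{c_g-1}
=\cosh2R\ .
\end{equation}
Equality holds throughout exactly when $d(P',P'')=\ell(M)=\ell_g$.

Let $S$ be the union of the components of $\partial M$ which meet $Y$, and consider
its Voronoi decomposition with respect to $Y$. It has $m$ cells, and all its
vertices have valence at least $3$. As $\chi(S)\ge2-2g$, Euler's formula shows
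that the total number of sides of the cells is at most
$$6(m-\chi(S))\le6(m+2g-2)\le6gm\ .$$
By \eqref{hex}, each side lies on a line at distance at least $R$ from the centre
of its cell.

Let $a(r)$ be the angle of the arc cut off from a circle of radius $r$ by a line
at distance $R$ from its centre, with $a(r)=0$ for $r\le R$. Lift the cells to
$\Hyp^2$ and draw the circle of radius $r$ around each centre. The parts of these
circles lying in the respective cells have total angle at least
$m\cdot\max\{0,2\pi-6g\,a(r)\}$. For the single polygon $Q$, the corresponding
angle is exactly $\max\{0,2\pi-6g\,a(r)\}$. Integrating against $\sinh r\,dr$ we
get
$$\area(S)\ge m\cdot\area(Q)\ge\area(\partial M)\ .$$
So $S=\partial M$, $m=2$, and our estimate is an equality for every $r$. Taking
$r$ slightly larger than $R$, we see that there are exactly $12g$ sides, all at
distance exactly $R$. Hence there are $4g$ Voronoi vertices, all of valence $3$,
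and the dual decomposition tiles $\partial M$ by $4g$ equilateral triangles of
side $2R$. In particular equality occurs in \eqref{hex}, and $\ell(M)=\ell_g$.

Lift this tiling to $\partial\tM$. Let $\mathcal T$ be the set of regular
truncated tetrahedra spanned by four boundary planes at mutual distance $\ell_g$.
They lie in $\tM$ by convexity. By the equality case of \eqref{hex}, each tile is
a truncation triangle of exactly one element of $\mathcal T$. Conversely, each
such truncation triangle is a tile, because vertices at distance $2R$ have
adjacent Voronoi cells. It follows that each hexagon belongs to two elements of
$\mathcal T$, on opposite sides, and that $6g$ elements close up around each edge.

Gluing the elements of $\mathcal T$ along their hexagons therefore gives a
complete hyperbolic manifold with geodesic boundary, with a local isometry to
$\tM$ which restricts to a bijection between the boundaries. This map is a
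covering of degree one, so $\mathcal T$ tiles $\tM$. Being torsion-free, $\Gamma$
acts freely on $\mathcal T$. We obtain an ideal triangulation of $M$ with $4g$
truncation triangles, hence with $g$ tetrahedra.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Suppose that $\isv M\le g$. Proposition~\ref{areabound} gives
$$4\pi(g-1)\le\big(4\pi-2\mu(\ell(M))\big)\,g\ ,$$
that is, $\mu(\ell(M))\le2\pi/g\le\pi$. By Proposition~\ref{angles} we have
$\mu(\ell(M))=6\theta(\ell(M))$, so $\ell(M)\le\ell_g$. By
Proposition~\ref{packing}, $M\in\calM_g$ and $\ell(M)=\ell_g$. Thus
$\mu(\ell(M))=2\pi/g$, and Proposition~\ref{areabound} now gives $\isv M\ge g$.

It remains to check that $\isv M\le g$ when $M\in\calM_g$. This is the usual
alternation argument, also used in \cite{FM}. Suppose first that $M$ is oriented,
and let $\sigma_1,\dots,\sigma_g\colon\Delta^3\to X$ be positively oriented
parametrizations of the tetrahedra of an ideal triangulation. Consider
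$$z=\frac1{24}\sum_{j=1}^g\sum_\phi\operatorname{sign}(\phi)\,\sigma_j\circ\phi\ ,$$
where $\phi$ runs over the affine symmetries of $\Delta^3$. Its simplices are
admissible, the contributions of paired faces to $\partial z$ cancel, and its
local degree is one. So $z$ is an ideal fundamental cycle with $\|z\|_1\le g$. If
$M$ is non-orientable, apply this to the $2g$ tetrahedra of the orientation double
cover.\qed

\section{Comparison with the classical simplicial volume}\label{sec:compare}

We now prove Theorem~\ref{compare}. We may assume that $M$ is connected and
oriented. Let $\rho\colon M\to M$ be a map which collapses $C$ onto $\partial M$
and is homotopic to the identity relative to $\partial M$. We will use twice the
standard fact that deforming the simplices of a relative cycle, by homotopies
which are compatible with faces and fix the simplices in the subspace, does not
change its class.

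\subsection{The first inequality}
For $u\in[0,1]$, define $\varphi_u\colon M\to M$ by
$\varphi_u(y,s)=(y,\max\{s,u\})$ on $C$, and as the identity elsewhere. For a
singular simplex $\sigma$ in $M$ and a point $t$ with barycentric coordinates
$t_i$, let
$$h_\sigma(t)=\max_F\prod_{e_i\in F}t_i\ ,$$
where $F$ runs over the faces with $\sigma(F)\not\subseteq\partial M$. Put
$h_\sigma=0$ if there are none. These functions are compatible with faces, and
$h_\sigma$ vanishes exactly on the union of the faces mapped into $\partial M$.
The homotopies $t\mapsto\varphi_{uh_\sigma(t)}(\sigma(t))$, $u\in[0,1]$, thus
deform each $\sigma$ into a simplex whose projection to $X$ is admissible. They
turn any fundamental cycle into an ideal one of no larger norm. Hence
$\isv M\le\|M\|$.

\subsection{The second inequality}
Let $z$ be an ideal fundamental cycle, and subdivide it barycentrically once. For
each resulting simplex $\sigma$, the set $\sigma^{-1}(B)$ is now a single face
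$K_\sigma$, possibly empty. Put $w_i=1$ if $e_i\in K_\sigma$ and $w_i=\varepsilon$
otherwise, and precompose $\sigma$ with the homeomorphism
$$\psi_\sigma(t)=\frac{(w_0t_0,\dots,w_nt_n)}{w_0t_0+\dots+w_nt_n}\ .$$
As $\varepsilon>0$ decreases from $1$, this is a deformation compatible with
faces.

Now subdivide a second time. Each new simplex is a region
$t_{i_0}\ge\dots\ge t_{i_n}$, on which $t_{i_0}\ge1/(n+1)$. If
$e_{i_0}\notin K_\sigma$, its image under $\psi_\sigma$ misses $K_\sigma$.
Otherwise, on this image the coordinates not belonging to $K_\sigma$ add up to at
most $(n+1)\varepsilon$, so $\sigma$ maps it into $N$ when $\varepsilon$ is small.
We thus get a cycle $Z+W$ as in $(*)$, with $\|Z\|_1\le((n+1)!)^2\|z\|_1$. Since
$\rho_*Z$ is a fundamental cycle of $(M,\partial M)$, the inequality follows.

\subsection{Manifolds with amenable boundary}
Let $\Lambda$ be the set obtained from $\tM$ by collapsing each boundary component
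to a point. Suppose that the components of $\partial M$ have amenable fundamental
groups, and let $\varepsilon>0$. By \cite[Corollary 5.18]{Fri} (see also
\cite{BBFIPP}), every class $\xi\in H^n_b(M,\partial M)$ has a representative $f$
with $\|f\|_\infty\le\|\xi\|_\infty+\varepsilon$ whose value on a simplex depends
only on the images in $\Lambda$ of the vertices of a lift. By the Hahn--Banach
theorem we may choose $\xi$ with $\|\xi\|_\infty\le1$ and
$\langle\xi,[M,\partial M]\rangle=\|M\|$.

Every $(n+2)$-tuple of points of $\tM$ spans a singular simplex, so $f$ defines an
invariant cocycle $\omega$ on $\Lambda^{n+1}$. Let $\lambda$ be the equivariant
lift of $\rho$ followed by the projection to $\Lambda$. Then $\lambda$ is a
labelling, $\omega$ is a relative cocycle, and $\lambda^*\omega=\rho^*f$.
Lemma~\ref{label} gives $\|M\|\le(1+\varepsilon)\isv M$, and letting
$\varepsilon\to0$ completes the proof.\qed

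\begin{thebibliography}{BBF$^+$14}

\bibitem[BBF$^+$14]{BBFIPP}
M.~Bucher, M.~Burger, R.~Frigerio, A.~Iozzi, C.~Pagliantini, and M.~B. Pozzetti,
\emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6}
(2014), 1--25.

\bibitem[B\"or78]{Bor}
K.~B\"or\"oczky, \emph{Packing of spheres in spaces of constant curvature}, Acta
Math. Acad. Sci. Hungar. \textbf{32} (1978), 243--261.

\bibitem[FT53]{FT}
L.~Fejes T\'oth, \emph{Kreisausf\"ullungen der hyperbolischen Ebene}, Acta Math.
Acad. Sci. Hungar. \textbf{4} (1953), 103--110.

\bibitem[FMa]{FM}
R.~Frigerio and M.~Moraschini, \emph{Ideal simplicial volume of manifolds with
boundary}, arXiv:1802.05223.

\bibitem[FMb]{FM2}
R.~Frigerio and M.~Moraschini, \emph{On volumes of hyperideal tetrahedra with
constrained edge lengths}, arXiv:1801.05326.

\bibitem[FMP03]{FMP}
R.~Frigerio, B.~Martelli, and C.~Petronio, \emph{Complexity and Heegaard genus of
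an infinite class of compact $3$-manifolds}, Pacific J. Math. \textbf{210} (2003),
283--297.

\bibitem[Fri17]{Fri}
R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Mathematical Surveys
and Monographs, vol.~227, American Mathematical Society, 2017.

\bibitem[Gro82]{Gro}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes
Sci. \textbf{56} (1982), 5--99.

\bibitem[KM91]{KM}
S.~Kojima and Y.~Miyamoto, \emph{The smallest hyperbolic $3$-manifolds with
totally geodesic boundary}, J. Differential Geom. \textbf{34} (1991), 175--192.

\bibitem[Miy94]{Miy}
Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary},
Topology \textbf{33} (1994), 613--629.

\bibitem[Prz13]{Prz}
A.~Przeworski, \emph{An upper bound on density for packings of collars about
hyperplanes in $\Hyp^n$}, Geom. Dedicata \textbf{163} (2013), 193--213.

\bibitem[Uem26]{Uem}
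S.~Uemura, \emph{Local combinatorial criteria for geometric hyper-ideal
triangulations via combinatorial Ricci flow}, arXiv:2609.34108.

\bibitem[Ush06]{Ush}
A.~Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra},
Non-Euclidean geometries, Springer, 2006, pp.~249--265.

\end{thebibliography}

\end{document}
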